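# Finite classical groups, alternating groups and symmetric designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to finitely many exceptions, the symmetric $(v,k,\lambda)$ designs with a flag-transitive and point-primitive automorphism group whose socle is a classical or alternating group. No condition is imposed on $\lambda$, on the dimension or on the field. The designs are the projective spaces and their complements, the complements of Higman's orthogonal designs, and one family defined by quadratic forms over $\mathbb F_3$. Our main tool is an inequality that bounds $k$ in terms of any other permutation action of the group.

## 1. Introduction

A *symmetric $(v,k,\lambda)$ design* has $v$ points and $v$ blocks of size $k$, and any two points lie in exactly $\lambda$ blocks. It is *nontrivial* if $2<k<v-1$. A group of automorphisms is *flag-transitive* if it is transitive on incident point-block pairs.

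Kantor [16] determined the symmetric designs with a $2$-transitive group, and Dempwolff [11] treated primitive groups of rank $3$. The next problem is to handle all flag-transitive, point-primitive groups. Under various conditions on $\lambda$ such a group is affine or almost simple [20, 25], and much work has gone into the almost simple case. Sporadic socles were treated by Tian and Zhou [26], and exceptional socles by Alavi, Bayat and Daneshkhah [1].

For classical socles and arbitrary $\lambda$, earlier work concerns small dimensions: $PSL_n(q)$ with $n\le4$ [2, 3] and $PSU_n(q)$ with $n\le5$ [9]. In unbounded dimension, the results known to us assume an arithmetic condition, such as $\lambda=2$ [21], $\lambda$ prime [4], $\gcd(k,\lambda)=1$ [6] or $\lambda\ge\gcd(k,\lambda)^2$ [27]. The position for alternating groups is similar; see [24] for degrees up to $10$. We remove these conditions.

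**Theorem 1.1.** *There is an absolute constant $C$ with the following property. Let $\mathcal D$ be a nontrivial symmetric design with a flag-transitive, point-primitive, almost simple automorphism group $G$. Suppose that the socle $X$ of $G$ is alternating or classical, and that $|X|>C$. Then, up to isomorphism, one of the following holds.*

*(a) $X=PSL_n(q)$ with $n\ge3$, and $\mathcal D$ is the point-hyperplane design of $PG(n-1,q)$ or its complement.*

*(b) $X=PSp_{2l}(q)$ with $l\ge2$, and $\mathcal D$ is the complement of the point-hyperplane design of $PG(2l-1,q)$.*

*(c) $X=\Omega_{2l+1}(q)$ with $l\ge2$ and $q$ odd, and $\mathcal D$ is the complement of Higman's orthogonal design, with parameters*
$$\Big(\frac{q^{2l}-1}{q-1},\ q^{2l-1},\ q^{2l-2}(q-1)\Big).$$

*(d) $X=\Omega_{2l+1}(3)$ with $l\ge2$, and $\mathcal D$ is the orthogonality design on the nonsingular points of type $\eta=\pm1$, with parameters*
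$$\Big(\frac{3^l(3^l+\eta)}2,\ \frac{3^{l-1}(3^l-\eta)}2,\ \frac{3^{l-1}(3^{l-1}-\eta)}2\Big).$$

*Conversely, in each case $X$ is flag-transitive and point-primitive on $\mathcal D$.*

Small exceptions exist (see Section 2). Our estimates are effective, but we have not computed $C$ or listed the exceptions. Together with [1], the theorem covers all but finitely many almost simple groups.

**Corollary 1.2.** *Apart from finitely many pairs $(\mathcal D,G)$, a flag-transitive, point-primitive group $G$ of a nontrivial symmetric design with alternating or classical socle has permutation rank at most $3$, and $k-\lambda$ is a prime power.*

The proof starts from the following result, which needs neither primitivity nor almost simplicity.

**Theorem 1.3.** *Let $G$ be flag-transitive on a nontrivial symmetric $(v,k,\lambda)$ design, and let $\Gamma$ be a transitive $G$-set. If a point-stabiliser is intransitive on $\Gamma$, then $k<|\Gamma|^4$ and $v<|\Gamma|^8$.*

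### 1.1. Outline of proofs

As in [1], we start from the large maximal subgroups classified by Alavi and Burness [5], and use the divisibility of subdegrees observed by Davies [10]. The use of a prime power subdegree in parabolic actions follows Saxl [22].

The additional ingredient is a systematic use of the block-stabiliser. It has the same permutation character as the point-stabiliser, and the fixed spaces of the two groups meet at one prescribed angle in every nontrivial irreducible representation. This gives Lemma 3.2, an equivariant form of the eigenvalue inequality of Haemers [13]. In large dimension it leaves essentially only stabilisers of small subspaces. In bounded dimension we combine it with a comparison of degrees of polynomials. The proof uses the classification of finite simple groups, but no computer calculations.

### 1.2. Definitions and notation

Throughout, $(\alpha,B)$ is a flag, $H=G_\alpha$ and $K=G_B$, so $B$ is a $K$-orbit. For a subgroup $M$ we put $M_0=M\cap X$. We write
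$$\lambda/k=s/r\quad\text{in lowest terms.}$$

For classical groups we follow [17]. The natural module $V$ has dimension $n$ over $\mathbb F_Q$, where $Q=q^2$ for unitary groups and $Q=q$ otherwise, and $p$ is the characteristic. We write $[m]=(Q^m-1)/(Q-1)$, and ${n\brack m}_x$ for the Gaussian coefficient.

A subgroup has *type $N_m$* if it is the stabiliser of a decomposition $V=U\oplus W$ with $\dim U=m<n/2$. The decomposition is orthogonal if $V$ carries a form. In the linear case $G$ contains a graph automorphism, and the subgroup stabilises the pair $\{U,W\}$. We include in $N_1$ the stabilisers of nonsingular points in characteristic $2$.

## 2. Examples and comments

The neighbourhoods of a strongly regular graph form a symmetric design exactly when its two nontrivial eigenvalues have the same absolute value.

A classical polar space of rank $d$ has parameters $(Q,t)$. Here $t=q$ for symplectic and odd-dimensional orthogonal spaces, $t=1$ or $q^2$ for types $O^+$ or $O^-$, and $t=q$ or $q^3$ for unitary spaces. For $d\ge2$ the collinearity graph and its complement have nontrivial eigenvalues [7, Chapter 2]
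$$Q^{d-1}-1,\ \ -tQ^{d-2}-1\qquad\text{and}\qquad -Q^{d-1},\ \ tQ^{d-2},\tag{2.1}$$
respectively. So non-collinearity gives a design exactly when $t=Q$. These are the designs (b) and (c) of Theorem 1.1; see [15].

For (d), take an orthogonal space of dimension $2l+1$ over $\mathbb F_3$. Join two nonsingular points with perpendicular hyperplanes of type $\eta$ when they are orthogonal. This is a rank $3$ graph. Adjacent vertices have $3^{l-1}(3^{l-1}-\eta)/2=k(k-1)/(v-1)$ common neighbours, and hence so do non-adjacent ones. These designs appear in [11]. Flag-transitivity in (b)–(d) follows from Witt's theorem.

The constant $C$ cannot be omitted. For example, $PSL_2(11)$ is flag-transitive on the $(11,5,2)$ design, $A_7$ on $PG(3,2)$, and $A_8$ on a $(35,18,9)$ design.

## 3. Preliminaries

The first lemma is standard.

**Lemma 3.1.** *Let $G$ be flag-transitive.*

*(a) $G$ has the same permutation character on points and on blocks. In particular, every subgroup has equally many orbits on both. If $X$ is point-transitive, then $H_0$ and $K_0$ meet each conjugacy class of $X$ in equally many elements.*

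*(b) $r$ divides $k$, and $k$ divides $|H|$. Also $r$ divides the size of every $H$-invariant set of points not containing $\alpha$.*

*(c) $rk=sv+(r-s)$. Hence $v<rk\le k^2$, and $\gcd(k,v)$ divides $r-s$.*

*(d) If $X$ is point-transitive, $L\le H_0$ and $C_X(L)\not\le H_0$, then $r$ divides $|G:X|\,|H_0:L|$.*

*Proof.* Part (a) holds because the incidence matrix is invertible. For (b), we have $k=|H:H\cap K|$, and counting gives $\lambda|S|=k|B\cap S|$ for a set $S$ as described. Part (c) restates $\lambda(v-1)=k(k-1)$. In (d), $L$ fixes a second point, and we apply (b) to its $H$-orbit. ∎

**Lemma 3.2.** *Let $G$ be flag-transitive and let $\Gamma$ be a transitive $G$-set. Let $S$ and $T$ be nonempty proper subsets of $\Gamma$, invariant under $H$ and $K$ respectively. Put $\theta=|S||T|/|\Gamma|$. Then*
$$k\,\big(|S\cap T|-\theta\big)^2<|S|\,|T|\Big(1-\frac{|S|}{|\Gamma|}\Big)\Big(1-\frac{|T|}{|\Gamma|}\Big).\tag{3.1}$$
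*In particular, if $\theta\le1/2$, then $k\,|S|\,|T|<|\Gamma|^2$.*

*Proof.* For $L\le G$ let $e_L=|L|^{-1}\sum_{x\in L}x$. Choose $x\in K$ and $h\in H$ uniformly at random. Then $B^h$ is a random block through $\alpha$, and $\alpha^{xh}$ is a random point of it. So $\alpha^{xh}$ equals $\alpha$ with probability $1/k$, and equals any other given point with probability $\lambda/k^2$. Hence
$$e_He_Ke_H=c^2e_H+(1-c^2)e_G,\qquad c^2=(k-\lambda)/k^2<1/k.$$
The function $f=1_S-|S|/|\Gamma|$ is fixed by $e_H$ and killed by $e_G$. Therefore
$$\|e_Kf\|=c\,\|f\|.\tag{3.2}$$
For $g=1_T-|T|/|\Gamma|$ we have $|S\cap T|-\theta=\langle f,g\rangle=\langle e_Kf,g\rangle$, and the Cauchy–Schwarz inequality gives (3.1). If $\theta\le 1/2$, then $\theta$ is at distance at least $\theta$ from every integer, which gives the last assertion. ∎

**Proof of Theorem 1.3.** Let $S$ be an $H$-orbit on $\Gamma$. By (3.2), $e_Kf\ne0$, so some $K$-orbit $T$ has $|S\cap T|\ne\theta$. The difference is at least $1/|\Gamma|$. Thus (3.1) gives $k<|\Gamma|^4$, and $v<k^2$. ∎

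## 4. Large maximal subgroups and their subdegrees

From now on $G$ is as in Theorem 1.1. In this section $X$ is classical. By [2], only five designs have socle $PSL_2(q)$, so we assume $n\ge3$.

We fix a sufficiently large $n_0$, and then a sufficiently large $q_0$. All but finitely many $X$ fall under one of two cases.

- **Case I:** $n<n_0$ and $q\ge q_0$.
- **Case II:** $n\ge n_0$, with $q$ arbitrary.

In Case II, implied constants are absolute. In Case I, we write $f\lesssim g$ if $f\le A(\log q)^Ag$ for a constant $A$ depending only on $n$, and $f\approx g$ if $f\lesssim g\lesssim f$. We call $f$ *small* if $f\lesssim1$; for example, $|\mathrm{Out}(X)|$ is small.

In Case I we regard group orders and indices as polynomials in $q$ (or $q^{1/2}$), after fixing a suitable residue class of $q$. We put $D=\deg v$ and $b=\deg|H_0|_{p'}$. A common divisor of the values of two such polynomials divides a bounded multiple of the value of their greatest common divisor.

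Let $M$ be a maximal subgroup of $G$ containing $K$. Since $X$ is block-transitive, $X\not\le M$. By Lemma 3.1(a), $|G:M|$ divides $v$, and every element of $H_0$ is $X$-conjugate into $M_0$.

We use Aschbacher's theorem and the order formulae for geometric subgroups in [17]. For the graph automorphisms of $Sp_4(2^a)$ and $P\Omega_8^+(q)$ we use the lists in [14].

**Lemma 4.1.** *In Case II, each of $H$ and $M$ is the stabiliser of a subspace, or a pair of subspaces, of dimension or codimension $O(1)$, or has type $O_n^\pm(q)$ in $Sp_n(q)$ with $q$ even.*

*Proof.* Lemma 3.1 gives $|G|<|H|^3$. By Liebeck [18], a non-geometric maximal subgroup has order less than $Q^{3n}$ or has socle $A_{n+1}$ or $A_{n+2}$. So for large $n$, the subgroup $H$ lies in $\mathcal C_1$ or $\mathcal C_8$, or it lies in $\mathcal C_2$, $\mathcal C_3$ or $\mathcal C_5$ with number of summands or field degree at most $3$.

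In each case $H_0$ contains a unipotent element $g\ne1$ with $g-1$ of rank at most $6$. The class $\Gamma=g^G$ has size at most $Q^{12n}$, and $\Gamma\cap H$ is a nonempty proper $H$-invariant subset. Theorem 1.3 gives $|G:M|\le v<Q^{96n}$. Only the stated subgroups have such a small index. ∎

If $H$ is not parabolic, then $p$ divides $v$ by Tits' lemma (see [1, Lemma 3.2]), so $p\nmid r$. In Case I, the inequality $v<rk$ then gives
$$|X|\lesssim|H_0|^2\,|H_0|_{p'}.\tag{4.1}$$
The same holds for $M_0$, since $|H_0|$ divides $|M_0|$.

**Lemma 4.2.** *In Case I, a maximal subgroup satisfying (4.1) is parabolic, has type $N_m$, appears in Table 1, or has one of the following types.*

*(i) $Sp_n(q)$ in $PSL_n^\epsilon(q)$; $O_n^\pm(q)$ in $Sp_n(q)$ with $q$ even; $Sp_2(q)\wr2$ or $Sp_2(q^2)$ in $PSp_4(q)$; $G_2(q)$ with $n=6,7$; or $\mathrm{Spin}_7(q)$ in $P\Omega_8^+(q)$.*

*(ii) $O_n(q)$ in $PSL_n^\epsilon(q)$; a possibly twisted subfield subgroup over $\mathbb F_{q^{1/2}}$, including $Sz(q)<Sp_4(q)$; $O_l(q)^2$ or $O_l(q^2)$ with $n=2l$ and $l$ odd; or $Sp_2(q)\otimes Sp_4(q)$ or $G_2(q)$ in $P\Omega_8^+(q)$.*

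*Proof.* For geometric subgroups, compare degrees in (4.1). For example, $Sp_{n/j}(q)\wr S_j$ and $Sp_{n/j}(q^j)$ require $5n^2/(4j)+3n/2\ge(n^2+n)/2$. So $j=2$, or $j=3$ and $n\le12$.

A non-geometric subgroup of unbounded order has socle of Lie type in characteristic $p$. Its $p$-part is then at least about the cube root of its order, so (4.1) implies $|H_0|^3\ge|X|$. Such subgroups are listed in [5, Theorems 4 and 7]. The infinite families satisfying (4.1) are included above. ∎

**Table 1.** Irreducible subgroups of maximal rank. The index $v$ is given up to sign.

| Line | $X$ | Type | $x$ | $v$ | $D$ | $b$ | $\Psi$ |
|---|---|---|---|---|---|---|---|
| 1 | $PSL^\epsilon_{2l}$, $l\ge2$ | $GL_l^\epsilon(q)\wr2$ | $\epsilon q$ | $\frac12x^{l^2}{2l\brack l}_x$ | $2l^2$ | $l^2+l-1$ | $(x^l-1)^2$ |
| 2 | $PSL^\epsilon_{2l}$, $l\ge2$ | $GL_l(q^2)$ | $\epsilon q$ | $\frac12x^{l^2}\prod_{i=1}^l(x^{2i-1}-1)$ | $2l^2$ | $l^2+l-1$ | $x^{2l}-1$ |
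| 3 | $PSp_{4l}$, $l\ge2$ | $Sp_{2l}(q)\wr2$ | $q^2$ | as in line 1 | $4l^2$ | $2l^2+2l$ | $(x^l-1)^2$ |
| 4 | $PSp_{4l}$, $l\ge2$ | $Sp_{2l}(q^2)$ | $q^2$ | as in line 2 | $4l^2$ | $2l^2+2l$ | $x^{2l}-1$ |
| 5 | $PSp_{2l}$, $l\ge2$ | $GL_l^\eta(q)$ | $\eta q$ | $\frac12x^{l(l+1)/2}\prod_{i=1}^l(x^i+1)$ | $l^2+l$ | $(l^2+l)/2$ | $x^l-1$ |
| 6 | $P\Omega^\pm_{2l}$, $l\ge4$ | $GL_l^\eta(q)$ | $\eta q$ | $\frac{x^{l(l-1)/2}}{\gcd(2,l)}\prod_{i=1}^{l-1}(x^i+1)$ | $l^2-l$ | $(l^2+l)/2$ | $(x^l-1)(x^{l-1}-1)$ |
| 7 | $P\Omega^\pm_{4l}$, $l\ge2$ | $O^\eta_{2l}(q)\times O^{\eta'}_{2l}(q)$ | | | $4l^2$ | $2l^2$ | $(q^l-\eta)(q^l-\eta')$ |
| 8 | $P\Omega^\pm_{4l}$, $l\ge2$ | $O^\eta_{2l}(q^2)$ | | | $4l^2$ | $2l^2$ | $q^{2l}-\eta$ |
| 9 | $PSp_{6l}$, $l=1,2$ | $Sp_{2l}(q)\wr S_3$, $Sp_{2l}(q^3)$ | | | $12l^2$ | $3l^2+3l$ | $\lvert H_0\rvert_{p'}$ |

For convenience, line 7 includes the reducible case $\eta\ne\eta'$.

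We also define $\Psi$ for type $N_m$ with $m\ge2$. For $PSL_n^\epsilon(q)$ and $PSp_n(q)$ put $\Psi=(x^m-1)(x^{n-m}-1)$, where $x=\epsilon q$ and $x=q$ respectively. For orthogonal groups put $\Psi=\psi(U)\psi(W)$, where $\psi=q^j-\eta$ for a space of type $O_{2j}^\eta$ and $\psi=1$ for a space of odd dimension.

**Lemma 4.3.** *Suppose that $H$ is not parabolic.*

*(a) In Case I, if $H_0$ contains no maximal torus of $X$, then $r$ is small.*

*(b) In Case I, if $\Psi$ is defined, then $r$ divides a small multiple of $\Psi(q)$.*

*(c) In Case II, if $H$ has type $N_m$ with $m\ge2$, then $r\le Q^{n/2+O(1)}$ for unitary and orthogonal $X$, and $r\le q^{n+O(1)}$ otherwise.*

*Proof.* (a) Let $\ell$ be a prime dividing $r$. Then $\ell\ne p$ and $\ell\nmid v$, so $H_0$ contains a Sylow $\ell$-subgroup $P$ of $X$. By [23, II.5.19], $P$ normalises a Frobenius-stable maximal torus $\bar C$ of the algebraic group. So $|P:P\cap\bar C|$ divides the order $\omega$ of the Weyl group. Lemma 3.1(d) applies to $L=P\cap\bar C$. It follows that $r$ divides $|G:X|\,\omega$.

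(b) Line 9 follows from Lemma 3.1(b). Otherwise we choose a nondegenerate subspace $V_0$ (in the linear case, a direct summand). We apply Lemma 3.1(d) to the subgroup $L$ of $H_0$ that acts trivially on $V_0$ and preserves the complement. It is centralised by the quasisimple or orthogonal group on $V_0$, which does not lie in $H_0$.

In lines 2, 4, 5 and 6, take $V_0$ compatible with the structure preserved by $H$, of dimension $2$, $4$, $2$ and $4$ respectively. For a decomposition into two summands, take a point of each summand in the linear and unitary cases, and a plane of each in the symplectic case. In all these cases $|H_0:L|_{p'}$ divides a bounded multiple of $\Psi(q)$.

From an orthogonal summand of dimension $2j+1$ take a point. This contributes $q^j\pm1$ to the index, or $1$ if $j=0$. From a summand of type $O_{2j}^\eta$ take a plane. This contributes $(q^j-\eta)(q^{j-1}\pm1)$, or $q-\eta$ if $j=1$. Both signs are available, independently in the two summands, so taking greatest common divisors leaves $\Psi$. In line 8, use planes over $\mathbb F_{q^2}$ in the same way.

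(c) Argue as in (b), but put the whole of $U$ into $V_0$. The classical group on $V_0$ is then irreducible for every $q$, so it moves $U$. Since $m=O(1)$, the summand $U$ contributes only $Q^{O(1)}$. ∎

## 5. Proof of the main result

### 5.1. Methodology

The next lemma is our arithmetic test in Case I.

**Lemma 5.1.** *Suppose that Case I holds and $\Psi$ is defined. Let $\Phi=\gcd(v-1,\Psi)$ and $R=\deg\Phi$, so that $r\lesssim q^R$.*

*(a) $\Phi$ is squarefree, and its roots are the roots $\zeta$ of $\Psi$ with $v(\zeta)=1$.*

*(b) Suppose that $H$ has maximal rank. Let $E\le b$ be the degree of $|H_0|_{p'}/\gcd(|H_0|_{p'},v)$. Then $D\le2R+E$.*

*(c) Suppose further that $D=2R+E$ with $R,E>0$. Then the remainder $\bar w$ of $(v-1)/\Phi$ modulo $\Phi$ is constant, and $r/s=-\bar w\,\Phi(q)$.*

*Proof.* (a) The polynomial $v$ is a constant times a product of cyclotomic polynomials and a power of $q$. If $|\zeta|=1$ and $v(\zeta)\ne0$, then $\zeta v'(\zeta)/v(\zeta)$ has positive real part. So the roots of $v-1$ on the unit circle are simple.

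(b) Here $v_p$ has degree $D/2$. If $v_p$ divides $k$, then $v_p\le r-s$ by Lemma 3.1(c), and so $D\le2R$. Otherwise $k_p$ divides $\gcd(k,v)$. For a prime $\ell\ne p$, the part $k_\ell$ divides $\gcd(k,v)\,|H|/\gcd(|H|,v)$. Hence $k\lesssim(r-s)q^E$, and $sv<rk\lesssim r^2q^E$.

(c) The last inequality shows that $s$ is small and $r\approx q^R$. Thus $r=a\Phi(q)/a'$ with $a,a'$ small positive integers. Put $w=(v-1)/\Phi$, so that $ak=a+sa'w(q)$. Since $r$ divides $k$, the number $\Phi(q)$ divides a small multiple of $a+sa'\bar w(q)$. That multiple is $\lesssim q^{R-1}$, so it is zero. Therefore $\bar w(q)=-a/(sa')$ is small, and both claims follow. ∎

Next we describe how Lemma 3.2 is applied to subspaces. Suppose that $V$ carries a form and that $H$ stabilises a subspace $W$ of codimension $m$, which is nondegenerate or perpendicular to a totally singular $m$-space. Suppose that $K$ stabilises a subspace $Y$ of dimension $y$ with $1\le y\le m$. Let $\Gamma$ be a $G$-orbit on the points of $PG(V)$ containing as many points of $Y$ as possible. Let $S$ and $T$ consist of its members in $W$ and in $Y$.

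If $X$ is linear, suppose instead that $G$ contains a graph automorphism, and that $H$ and $K$ stabilise pairs $\{U,W\}$ and $\{Y,Y'\}$ of dimensions $m,n-m$ and $y,n-y$, with $y\le m$. Let $\Gamma$ consist of all points and hyperplanes. Let $S$ consist of the points of $W$ and the hyperplanes containing $U$. Let $T$ consist of the points of $Y$ and the hyperplanes containing $Y'$.

**Lemma 5.2.** *In this situation the following hold.*

*(a) In Case I, if $m<n/2$ and $\dim W\ge3$, then $k\lesssim Q^{n+m-y}$. The exponent can be lowered by $1$ if $Y$ is totally singular in an orthogonal space of dimension at least $7$.*

*(b) In Case II, if $m=O(1)$, then $k\le Q^{n+O(1)}$, unless $X$ is linear and $q^m=2$.*

*Proof.* (a) We have $|S|/|\Gamma|\approx Q^{-m}$ and $|T|\approx Q^{y-1}$, so $\theta\le1/2$. Also $|\Gamma|\lesssim Q^{n-1}$, and $|\Gamma|\approx q^{n-2}$ for the singular points of an orthogonal space. Apply Lemma 3.2.

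(b) Here $|S|/|\Gamma|=Q^{-m}(1+O(Q^{-n/3}))$. If $V$ has a form, then $0<|T|<Q^m$. Otherwise $|T|=2[y]$. In both cases $Q^m$ does not divide $|T|$. So $\theta$ is at distance at least $Q^{-m}/2$ from every integer, and (3.1) gives the bound. ∎

### 5.2. Alternating groups and parabolic subgroups

**Proposition 5.3.** *If $n$ is large, then $X\ne A_n$.*

*Proof.* A group of large degree that is transitive on $6$-subsets contains $A_n$. So Theorem 1.3 gives $v<n^{48}$. By [12, Theorem 5.2A], each of $H_0$ and $K_0$ lies between the pointwise and setwise stabilisers of a set of size at most $48$. As $H$ is maximal and $|H|=|K|$, they are the setwise stabilisers of sets $S$ and $T$ of the same size $m$. The design is nontrivial, so $m\ge2$.

With $i=|S\cap T|$, inequality (3.1) reads $k(in-m^2)^2<m^2(n-m)^2$. If $i\ge1$, then $k<4m^2$, so $v<k^2$ is bounded. If $i=0$, then $k=\binom{n-m}m<(n-m)^2/m^2$, which is false. ∎

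From now on $X$ is classical.

**Proposition 5.4.** *If $H$ is parabolic, then (a), (b) or (c) of Theorem 1.1 holds.*

*Proof.* A Borel subgroup of $X$ and its Sylow $p$-subgroup have the same orbits on points. By Lemma 3.1(a), they have the same orbits on blocks. As $p\nmid v$, the Borel subgroup fixes a block. So $K_0$ is parabolic.

By [8], the corresponding parabolic subgroups of the Weyl group induce the same character, and hence they are conjugate. Let $J$ be the set of nodes deleted to define $H_0$; it is a single $G$-orbit. The type of $K_0$ is also $G$-invariant, and it follows that this type is $J$ or its opposite.

**(i) $J$ is equal to its opposite.** Now $B$ is a nontrivial suborbit. Let $a=|J|\le3$, and let $\pi$ be the power of $q$ attached to a node of $J$. If $a>1$, then $\pi=q$.

By the Bruhat decomposition, all nontrivial suborbits have length divisible by $\pi$. The opposite suborbit has length $q^D$. The $a$ suborbits of $X$ given by the reflections in $J$ have a common length, with $p$-part $\pi$. Lemma 3.1(b) now shows that
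$$r\mid a\pi.$$

*Case I.* The polynomial $v$ is palindromic and begins $1+a\pi+\cdots$. Write $v-1=\pi v_1$, so that $v_1\equiv a\pmod q$, and write $s/r=\mu/(a\pi)$. Then $ak=a+\mu v_1$. Since $q$ divides $k$, it divides $a(1+\mu)$, so $\mu\ge q/3-1$.

Thus $k$ exceeds $v-q^D=O(v/\pi)$, and $B$ is the opposite suborbit. Consequently
$$\frac sr=\frac{q^D-1}{v-1}=1-\frac a\pi+O\Big(\frac1{q\pi}\Big).$$
As $r$ divides $a\pi$, the error term vanishes. So $(\pi-a)(v-1)=\pi(q^D-1)$, and since $q$ is large this is an identity of polynomials. If $a>1$, substituting $q=a$ gives a contradiction. Hence $a=1$ and
$$v=1+\pi+\pi^2+\dots+q^D.\tag{5.1}$$

This fails for ${n\brack n/2}_q$ with $n\ge4$, and for the number $\prod_{i=1}^{d-1}(1+q^i)$ of generators in one family of $O^+_{2d}$ with $d\ge4$. Otherwise the points are the totally singular $m$-spaces of a polar space of rank $d$, and
$$v={d\brack m}_Q\ \prod_{i=d-m}^{d-1}(1+tQ^i).$$
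If $d=1$, the design is trivial. If $1<m<d$, the term $tQ^{d-m+1}$ occurs twice, contrary to (5.1). If $m=1<d$, then (5.1) forces $t=Q$. If $m=d\ge2$, it forces $t=Q$ and $d=2$. Using $PSp_4(q)\cong\Omega_5(q)$, we obtain (b) or (c).

*Case II.* Here $r\le2Q$. If $X$ is linear with $q=2$ and $m=1$, then $v=(2^n-1)(2^{n-1}-1)$ and $r\in\{2,4\}$. So $k=1+s(v-1)/r$ is odd, contrary to $r\mid k$.

In all other cases Lemma 5.2(b) gives $v\le Q^{n+O(1)}$. So the points of $\mathcal D$ are the points of a polar space. By (2.1), collinearity would require $Q^{d-1}-tQ^{d-2}=2$, which is impossible for large $d$. Non-collinearity gives (b) or (c).

**(ii) $X=PSL_n(q)$ and the points are the $m$-spaces, with $m<n/2$.** Now $K$ stabilises a subspace $U'$ of dimension $m'\in\{m,n-m\}$, and $B=\{U:\dim(U\cap U')=i\}$ for some $i$. If $m=1$, we obtain (a). Let $m\ge2$. Applied to the points of $PG(V)$, inequality (3.1) becomes
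$$k\,([i][n]-[m][m'])^2<q^{m+m'}[m][m'][n-m][n-m'].$$

Suppose that $i=0$. If $m'=n-m$, this says $q^{m(n-m)}<q^n$, which is false. If $m'=m$, it says $q^{m^2}{n-m\brack m}_q<q^{2m}[n-m]^2/[m]^2$. For $m\ge3$ this fails because the left side is at least $q^{m(n-m)}$. For $m=2$ it reduces to $(q+1)[n-3]<[n-2]$, which is also false.

Suppose that $i\ge1$ and $m'=m$. Then $i<m$ and $[m]^2\le[i][n]/2$, so $k<16q^{2(m-i)}$. But $k\ge q^{(m-i)(n-m+i)}$ with $n-m+i\ge4$, a contradiction for large $|X|$.

Suppose that $i\ge1$ and $m'=n-m$. Then $k<q^n[m]^2/([i]q^m-[m])^2$. So $k\lesssim q^{n-2i}$ in Case I, and $k\le q^{n+O(1)}$ in Case II. Both contradict $k\ge q^{m(n-m)-i^2}$, because
$$m(n-m)-i^2-(n-2i)=(m-1)(n-m-1)-(i-1)^2>0.$$

**(iii) $X=P\Omega_{2l}^+(q)$ with $l\ge5$ odd, acting on one family of generators.** This is the only other possibility, and it lies in Case I. The block $B$ consists of the generators meeting a fixed generator in dimension $i$, so $k={l\brack i}_q\,q^{(l-i)(l-i-1)/2}$. Apply (3.1) to the singular points. Then $\theta=[l]/(q^{l-1}+1)$ and
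$$k\,([i]-\theta)^2<([l]-\theta)^2.$$
For $i=0$ this gives $q^{l(l-1)/2}<q^{2l-2}$. For $i\ge2$ it gives $(l-i)(l+i-1)/2\le2(l-i)$, with $i<l$. Both are false. For $i=1$ it gives $k<q^{2l-4}[l]^2/[l-2]^2$. This fails by degrees if $l\ge7$, and for $l=5$ it is the false statement $[3]^2<[5]$. ∎

### 5.3. Irreducible subgroups

We single out four families.

- **(F1)** $H$ has type $N_1$ in $PSL_n^\epsilon(q)$, or type $N_2$ in $PSp_n(q)$ with $n\ge6$.
- **(F2)** $X=\Omega_{2l+1}(q)$ with $l\ge2$, and $H$ has type $O_{2l}^\eta(q)$. For $q$ even, $X=Sp_{2l}(q)$.
- **(F3)** $X=P\Omega_{2l}^\epsilon(q)$ with $l\ge3$, and $H$ is the stabiliser of a nonsingular point.
- **(F4)** Case I holds, $X=\Omega_7(q)$ or $Sp_6(q)$, and $H_0=G_2(q)$.

Up to exceptional isomorphisms and graph automorphisms, (F2) includes $Sp_2(q)\wr2$ and $Sp_2(q^2)$ in $PSp_4(q)$. Similarly, (F3) includes $Sp_4(q)$ in $PSL_4^\epsilon(q)$ and $\mathrm{Spin}_7(q)$ in $P\Omega_8^+(q)$.

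**Proposition 5.5.** *If $H$ is not parabolic, then it has type $N_m$ or lies in one of (F1)–(F4).*

*Proof.* By Lemma 4.1 we may assume Case I.

Consider the subgroups in Lemma 4.2(ii), together with $Sp_{2l}(q)$ in $PSL_{2l}^\epsilon(q)$ for $l\ge3$. They contain no maximal torus of $X$, so $r$ is small. Since $v_p$ is not small, Lemma 3.1(c) shows that $k_p$ is small. Hence $v<rk\lesssim q^b$, and $D\le b$. But in Lemma 4.2(ii) we have $D\ge\deg|H_0|>b$, and for $Sp_{2l}(q)$ we have $D=2l^2-l-1>l^2+l=b$.

It remains to apply Lemma 5.1 to Table 1. We evaluate $v$ when $x$ is a primitive $d$-th root of unity and a root of $\Psi$. Write $\varphi$ for Euler's function.

*Lines 1 and 3.* Here $|v|=\frac12\binom{2l/d}{l/d}$, which is $1$ only for $d=l$. So $\Phi$ has degree at most $\varphi(l)$ in $x$. Thus $D>2R+b$, except in line 3 with $l=2$.

*Lines 2 and 4.* Here $v=0$ for odd $d$, and $|v|=2^{2l/d-1}$ for even $d$. So $\Phi$ has degree at most $\varphi(2l)$ in $x$, and $D>2R+b$ unless $l=2$.

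*Line 5.* Here $v=0$ for even $d$, and $|v|=2^{l/d-1}$ for odd $d$. So $R\le l-1$ and $D>2R+b$.

*Line 6.* Again $v=0$ for even $d$. For odd $d$, the number $\gcd(2,l)\,|v|$ equals $2^{l/d-1}$ if $d\mid l$, and $2^{(l-1)/d}$ if $d\mid l-1$. So $d=l$ if $l$ is odd, and $d\in\{l-1,l/2\}$ if $l$ is even. For $l\ge7$ this gives $D>2R+b$. For $l=4,5,6$ the triples $(D,R,E)$ are $(12,2,6)$, $(20,4,11)$ and $(30,6,14)$, so $D>2R+E$.

*Lines 7 and 8.* We have $R\le2l$, which suffices for $l\ge3$. Let $l=2$, so that $D=16$ and $b=8$. In line 7, $R\le2$: if $\eta=\eta'$ this is because $\Phi$ is squarefree, and otherwise because $v(\pm1)=3$. In line 8, $v$ is a constant multiple of $q^8(q^2-1)(q^6-1)$. So $R\le2$ if $\eta=+$, while $R\le4$ and $E=6$ if $\eta=-$.

*Line 9.* As $\Phi$ is squarefree, $R\le2$, $4$ and $12$ for $Sp_2(q)\wr S_3$, $Sp_4(q)\wr S_3$ and $Sp_4(q^3)$ respectively. In each case $D>2R+b$.

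Four cases survive. They are the first four rows of Table 2; the last row will be used later.

**Table 2.** The cases with $D=2R+E$.

| Type | $x$ | $v$ | $\Phi$ | $(D,R,E)$ | $\bar w$ |
|---|---|---|---|---|---|
| $GL_2(q^2)$ in $PSL_4^\epsilon$ | $\epsilon q$ | $\frac12x^4(x-1)(x^3-1)$ | $x^2+1$ | $(8,2,4)$ | $-(x+6)/2$ |
| $Sp_4(q^2)$ in $PSp_8$ | $q^2$ | $\frac12x^4(x-1)(x^3-1)$ | $x^2+1$ | $(16,4,8)$ | $-(x+6)/2$ |
| $Sp_2(q^3)$ in $PSp_6$ | $q^2$ | $\frac13x^3(x-1)(x^2-1)$ | $x^2+x+1$ | $(12,4,4)$ | $(4x-5)/3$ |
| $Sp_4(q)\wr2$ in $PSp_8$ | $q^2$ | $\frac12x^4(x^2+1)(x^2+x+1)$ | $x+1$ | $(16,2,12)$ | $-6$ |
| $N_2$ in $PSU_5$ | $-q$ | $x^6{5\brack2}_x$ | $x^2+x+1$ | $(12,2,8)$ | $3x-3$ |

Lemma 5.1(c) excludes every row except the fourth, where it gives $s=1$ and $r=6(q^2+1)$. Then $r-s=6q^2+5$, so $k_p\le5$. Hence $v<rk\lesssim q^{14}$, a contradiction. ∎

### 5.4. Remaining cases

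We first locate the block-stabiliser.

**Lemma 5.6.** *Let $H$ be as in Proposition 5.5.*

*(a) In (F1)–(F4), $K$ is a maximal subgroup of the same type as $H$.*

*(b) Otherwise $M$ stabilises a subspace $Y$ of dimension $y$ with $1\le y\le m$; in the linear case, $Y$ is the smaller member of a stabilised pair. If Case I holds, $m=2$, and $X$ is unitary or even-dimensional orthogonal, then $y=2$ or $Y$ is a singular point of an orthogonal space.*

*Proof.* Recall that $|G:M|$ divides $v$, and that each element of $H_0$ is conjugate into $M_0$.

In (F4), the only subgroups in Lemma 4.2 whose index divides $v=q^3(q^4-1)/\gcd(2,q-1)$ have type $G_2(q)$. The same comparison of indices settles (F3) with $l=3$ and (F2) with $l=2$, except that in $Sp_4(q)$ with $q$ even $M$ might be the image of $H$ under a graph automorphism. That image contains a different number of transvections from $H$, so Lemma 3.1(a) excludes it. We set these cases aside.

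We claim that $M$ is reducible or has type $O_n^\pm(q)$ in $Sp_n(q)$. In Case II this is Lemma 4.1. In Case I, the other irreducible subgroups in Lemma 4.2 of order at least $|H|$ are among:

- $Sp_n(q)$ in a linear or unitary group;
- the subfield subgroups;
- $GL_{n/2}^\pm(q)$ in an orthogonal group;
- $G_2(q)$, $\mathrm{Spin}_7(q)$ and $Sp_2(q)\otimes Sp_4(q)$.

If $X$ is linear or unitary, $H_0$ contains a homology of order $\approx q$. Otherwise, for each sign $\eta$, it contains an element of order $\approx q$ dividing $q-\eta$ that is trivial on the perpendicular space of a nondegenerate plane. Comparing eigenvalues shows that no subgroup in the list contains conjugates of all these elements. This proves the claim.

Suppose that $X=Sp_n(q)$ with $q$ even and $H$ has type $N_m$. A semisimple element without eigenvalue $1$ preserves exactly one quadratic form with the given polarisation. Since $\dim W\ge4$, the group $H_0$ contains such elements for forms of both types. Hence $M$ does not have type $O_n^\pm(q)$.

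In (F1)–(F3), every parabolic maximal subgroup of $G$ has index greater than $v_{p'}$, so $M$ is not parabolic. Among the remaining subgroups, only those of the same type as $H$ have index dividing $v$. Then $K=M$, and (a) follows.

We turn to (b). In Case II, and also whenever $Y$ is nondegenerate, $|G:M|\le v$ gives $y\le m$. Assume Case I. In the linear case, $H_0$ has an element whose only nonzero proper invariant subspaces are $U$ and $W$, so $y=m$.

In the other cases, decompose $U$ and $W$ into nondegenerate subspaces of dimension at most $2$. We can choose a semisimple $g\in H_0$ acting irreducibly, with distinct eigenvalues, on all the pieces, except that in the orthogonal case it may act trivially on one piece of each of $U$ and $W$. So a totally singular $g$-invariant subspace is zero in the unitary and symplectic cases. In the orthogonal case it has dimension at most $2\le m$.

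Finally, let $m=2$ with $X$ unitary or even-dimensional orthogonal. Then $H_0$ has an element all of whose eigenvectors in $V$ are singular. So $Y$ is not a nonsingular point. ∎

**Proposition 5.7.** *If $H$ is not parabolic, then it lies in one of (F1)–(F4).*

*Proof.* Otherwise $H$ has type $N_m$ with $m\ge2$, and $m\ge4$ if $X$ is symplectic.

In Case II we have $v\ge Q^{mn-O(1)}$, and $v\ge q^{2mn-O(1)}$ if $X$ is linear. Lemmas 4.3(c), 5.2(b) and 5.6 then contradict $v<rk$.

Assume Case I. Lemmas 5.2(a) and 5.6 give
$$q^{D-R}\lesssim k\lesssim Q^{n+m-1}.\tag{5.2}$$
The right side improves to $Q^n$ when $m=2$ and $X$ is unitary or even-dimensional orthogonal.

If $X$ is linear, then $D=2m(n-m)$. If $X$ is symplectic, then $D=m(n-m)$. In both cases $R\le n$, and (5.2) fails.

Let $X$ be unitary. Then $D=2m(n-m)$ and $v=\pm x^{m(n-m)}{n\brack m}_x$ with $x=-q$. At $x=1$ we have $|v|>1$, so $R\le n-2$, and (5.2) fails for $m\ge3$. If $m=2$, then also $|v|=\lfloor n/2\rfloor>1$ at $x=-1$, so $R\le n-3$. The improved bound gives $4n-8-R\le2n$, and hence $n=5$. This is the last row of Table 2, which Lemma 5.1(c) excludes.

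Let $X$ be orthogonal, so $n\ge7$ and $D=m(n-m)$. Here $R$ is at most half the sum of the even numbers among $m$ and $n-m$. Now (5.2) reads $(m-1)(n-m-2)-1\le R$, which forces $m=2$ and $n$ even. The improved bound gives $n-4\le R\le n/2$, so $n=8$ and $R=4$. But if $U$ has type $\eta$ and $V$ has type $\epsilon$, then
$$v=\frac{q^6(q^4-\epsilon)(q^3+\epsilon\eta)}{2(q-\eta)}.$$
This takes the value $3$ or $4$ at $q=\eta$. So $R\le3$, a contradiction. ∎

**Proposition 5.8.** *Family (F1) does not occur.*

*Proof.* Put $u=q$, $-q$ or $q^2$ in the linear, unitary or symplectic case respectively. Put $Z=u^N$, where $N=n-1$ in the first two cases and $N=n/2-1$ in the third, so $N\ge2$. Then
$$v=\frac{Z(uZ-1)}{u-1},\qquad v-1=\delta e,\qquad\text{where }\delta=\frac{Z-1}{u-1},\quad e=uZ+u-1.$$
The points of $\mathcal D$ are antiflags, nonisotropic points or hyperbolic lines. Exactly $|\delta Z/u|$ of them lie in $W$. As $p\nmid r$, Lemma 3.1(b) gives $r\mid\delta$. Therefore $k-1=s'e$, where $s'=s\delta/r$ is an integer.

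By Lemma 5.6, $K$ stabilises a decomposition $U'\oplus W'$ of the same type. Project the points of $B$ to $W'$.

Suppose first that the projections are objects of the same kind. Then $\delta Z/u$ divides $k$. Since $e\equiv u-1\pmod Z$, we can write $1+s'(u-1)=tZ/u$ with $t$ an integer. The left side equals $1+(s/r)(Z-1)$, so $t$ lies strictly between $u/Z$ and $u$. Also $t\equiv1\pmod{u-1}$. This is impossible if $u<0$, and forces $t=1$ if $u>0$. In that case $k=(Z/u)(u\delta-u+1)$. So $\delta$ divides $u-1$, whereas $\delta\ge u+1$.

Hence the projections are degenerate. Counting them gives two possibilities.

- The projection has smaller rank. Then $k\le2(Z-1)$ in the linear case, and $k=(q+1)(Z-1)$ in the symplectic case. Both contradict $k>e$.
- $k=\kappa(Z-1)(Z/u-1)$. Here $\kappa=q$ in the symplectic case, and otherwise $3\kappa\in\{\pm1,\pm2,\pm3\}$. The fractions allow for splitting of orbits when $n=3$.

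In the second possibility, use $uZ\equiv1-u$ and $k\equiv1$ modulo $e$. It follows that $e$ divides
$$3\kappa(2u-1)(u^2+u-1)-3u^3.$$
This integer is nonzero, because $(2u-1)(u^2+u-1)$ is prime to $u$ and does not divide $3$. If $N\ge3$ and $|X|$ is large, it is smaller than $e$ in absolute value. If $N=2$, it is congruent modulo $e=u^3+u-1$ to $3\kappa(u^2-5u+3)+3(u-1)$. For large $q$ this is again nonzero and smaller than $e$ in absolute value. ∎

**Proposition 5.9.** *In (F2), part (d) of Theorem 1.1 holds. Families (F3) and (F4) do not occur.*

*Proof.* **(F2).** Put $Z=q^l$, so that $v-1=(Z-\eta)(Z+2\eta)/2$. By Lemma 5.6, $B$ is a suborbit. The nontrivial suborbits of $X$ are found by counting vectors of given norm in a space of type $O_{2l}^\eta$. There is one of length $(Z-\eta)(Z/q+\eta)$. For odd $q$ there is one of length $Z(Z-\eta)/(2q)$, given by orthogonality. All the others have length $Z(Z-\eta)/q$.

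Since $v-1$ divides $k(k-1)$, the integer $Z+2\eta$ divides $2qk(qk-q)$.

If $k=(Z-\eta)(Z/q+\eta)$, this shows that $Z+2\eta$ divides $12(q-2)(2q-3)$. For large $|X|$ it forces $q=2$; when $l=2$, first reduce modulo $q^2+2\eta$. But then $k=v-1$.

Otherwise $k=jZ(Z-\eta)/q$, where $j=1/2$ or $j$ is a positive integer with $j\le|\mathrm{Out}(X)|$. Then $qk\equiv6j\pmod{Z+2\eta}$, so $Z+2\eta$ divides $12j(6j-q)$. For large $|X|$ this forces $q=6j$. As $q$ is a prime power, $j=1/2$ and $q=3$. So incidence is orthogonality, and we obtain (d).

**(F3).** Put $Z=q^{l-1}$ and $d=\gcd(2,q-1)$, so that $v=Z(qZ-\epsilon)/d$. By Lemma 5.6, $K_0$ is the stabiliser of a nonsingular point. Sorting the points of $\mathcal D$ by their inner product with it shows that the nontrivial $K_0$-orbits have lengths $Z(Z\pm1)$ or $Z(Z\pm1)/2$, apart from at most one of length $Z^2-1$. Thus
$$k=Z^2-1\qquad\text{or}\qquad k=jZ(Z+\tau),$$
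where $\tau=\pm1$, $2j\in\mathbb Z$ and $j\le|\mathrm{Out}(X)|$.

In Case I, $r$ is small by Lemma 4.3(a). So $v<rk\lesssim q^{2l-2}$, a contradiction.

In Case II, regard $k$ and $f=d(v-1)=qZ^2-\epsilon Z-d$ as polynomials in $Z$. After clearing denominators, the remainder of $k(k-1)$ modulo $f$ is linear in $Z$ with integer coefficients of size $q^{O(1)}$. Its value is a multiple of $v-1$ and $l$ is large, so the remainder is zero. Hence $f$ divides $k(k-1)$ in $\mathbb Q[Z]$.

This is impossible for $k=Z^2-1$. For $k=jZ(Z+\tau)$, the polynomial $f$ is not proportional to $k-1$, so $f(-\tau)=0$. This gives $q=d+1$ and $\tau=-\epsilon$. The other root of $f$ is $-\epsilon d/q$, and it must be a root of $k-1$. So $j=q^2/(d(d+q))$, which is $4/3$ or $9/10$, contrary to $2j\in\mathbb Z$.

**(F4).** Here $r$ is small by Lemma 4.3(a), and $v\approx q^7$. In the spin module, the points of $\mathcal D$ form an orbit of nonsingular points. The group $K_0\cong G_2(q)$ fixes a nonsingular vector $z$. Its orbits lie in the level sets of $(x,z)^2/\nu(x)$, where $\nu$ is the quadratic form, and these sets have $O(q^6)$ points. So $rk\lesssim q^6$, a contradiction. ∎

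**Proof of Theorem 1.1.** Proposition 5.3 excludes alternating socles. If $X$ is classical and $H$ is parabolic, Proposition 5.4 gives (a), (b) or (c). Otherwise Propositions 5.7–5.9 give (d). The converse is covered by Section 2. ∎

**Proof of Corollary 1.2.** Only finitely many pairs $(\mathcal D,G)$ have $|X|\le C$. In (a), the rank is $2$ and $k-\lambda=q^{n-2}$. In (b)–(d), the rank is $3$ and $k-\lambda=q^{2l-2}$, with $q=3$ in (d). ∎

## References

[1] S. H. Alavi, M. Bayat and A. Daneshkhah, Finite exceptional groups of Lie type and symmetric designs, *Discrete Math.* 345 (2022), 112894.

[2] S. H. Alavi, M. Bayat and A. Daneshkhah, Symmetric designs admitting flag-transitive and point-primitive automorphism groups associated to two dimensional projective special groups, *Des. Codes Cryptogr.* 79 (2016), 337–351.

[3] S. H. Alavi, M. Bayat and A. Daneshkhah, Symmetric designs and projective special linear groups of dimension at most four, *J. Combin. Des.* 28 (2020).

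[4] S. H. Alavi, M. Bayat and A. Daneshkhah, Almost simple groups of Lie type and symmetric designs with $\lambda$ prime, arXiv:2002.04948.

[5] S. H. Alavi and T. C. Burness, Large subgroups of simple groups, *J. Algebra* 421 (2015), 187–233.

[6] S. H. Alavi, A. Daneshkhah and F. Mouseli, A classification of flag-transitive block designs, arXiv:1911.06175.

[7] A. E. Brouwer and H. Van Maldeghem, *Strongly Regular Graphs*, Cambridge University Press, 2022.

[8] C. W. Curtis, N. Iwahori and R. Kilmoyer, Hecke algebras and characters of parabolic type of finite groups with $(B,N)$-pairs, *Publ. Math. IHÉS* 40 (1971), 81–116.

[9] A. Daneshkhah, Symmetric designs and projective special unitary groups of dimension at most five, arXiv:1912.01065.

[10] H. Davies, Flag-transitivity and primitivity, *Discrete Math.* 63 (1987), 91–93.

[11] U. Dempwolff, Primitive rank 3 groups on symmetric designs, *Des. Codes Cryptogr.* 22 (2001), 191–207.

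[12] J. D. Dixon and B. Mortimer, *Permutation Groups*, Springer, 1996.

[13] W. H. Haemers, Interlacing eigenvalues and graphs, *Linear Algebra Appl.* 226–228 (1995), 593–616.

[14] J. N. Bray, D. F. Holt and C. M. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, Cambridge University Press, 2013.

[15] D. G. Higman, Finite permutation groups of rank 3, *Math. Z.* 86 (1964), 145–156.

[16] W. M. Kantor, Classification of 2-transitive symmetric designs, *Graphs Combin.* 1 (1985), 165–166.

[17] P. Kleidman and M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge University Press, 1990.

[18] M. W. Liebeck, On the orders of maximal subgroups of the finite classical groups, *Proc. London Math. Soc.* 50 (1985), 426–446.

[19] F.-G. Yin, T. Lan, W. Liu and O. Chen, Large maximal subgroups of almost simple classical groups, arXiv:2506.23048. (An extension of [5] to all almost simple classical groups.)

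[20] Z. Lu, Y. Sun and S. Zhou, Reduction for flag-transitive symmetric 2-designs with $\gcd(k,\lambda)=p$, arXiv:2610.19400.

[21] E. O'Reilly-Regueiro, Biplanes with flag-transitive automorphism groups of almost simple type, with classical socle, *J. Algebraic Combin.* 26 (2007), 529–552.

[22] J. Saxl, On finite linear spaces with almost simple flag-transitive automorphism groups, *J. Combin. Theory Ser. A* 100 (2002), 322–348.

[23] T. A. Springer and R. Steinberg, Conjugacy classes, in *Seminar on Algebraic Groups and Related Finite Groups*, Lecture Notes in Math. 131, Springer, 1970.

[24] D. Tian, Q. Liao and Z. Zhang, Classification of flag-transitive 2-$(v,k,\lambda)$ designs with alternating group $A_n$ ($n\le10$) as socle, arXiv:2508.20716.

[25] D. Tian and S. Zhou, Flag-transitive point-primitive symmetric $(v,k,\lambda)$ designs with $\lambda$ at most 100, *J. Combin. Des.* 21 (2013), 127–141.

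[26] D. Tian and S. Zhou, Flag-transitive 2-$(v,k,\lambda)$ symmetric designs with sporadic socle, *J. Combin. Des.* 23 (2015), 140–150.

[27] J. Zhang, J. Lu and M. Ou, Flag-transitive 2-$(v,k,\lambda)$ designs with $\lambda\ge(r,\lambda)^2$, arXiv:2511.14145.
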